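\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Taking the PCDC Apart:\\
Mass and Decay Constant of the Technidilaton from Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The PCDC relation of walking technicolor fixes only the product $M_\phi^2F_\phi^2$ of the technidilaton mass and decay constant, and only if a single pole saturates it. We constrain the two factors separately, with neither ladder truncation nor pole dominance. We work in the large $N_C$ gauged Nambu--Jona-Lasinio model with $1\le\gamma_m<2$, whose endpoint $\gamma_m=1$ is the walking case. The correlator of the trace anomaly is given in closed form by the mass-deformed conformal gauge theory. Positivity of the measure then yields $F_\phi(1-\sqrt{\zeta\delta})\le(3-\gamma_m)v$, exactly in the anti-Veneziano limit of this model. Here $v=246$ GeV, $\delta$ measures the failure of pole dominance and $\zeta$ the technifermion annihilation diagrams. The value $F_\phi\simeq5v$ was obtained by neglecting both, whereas neglecting either one implies $F_\phi\le2v$. Without annihilation, but with all planar gluon exchanges, we show with explicit error bounds that a light technidilaton has $F_\phi=(3-\gamma_m)v$ and $M_\phi^2=-2\langle\theta^\mu_\mu\rangle/[(3-\gamma_m)v^2]$. Standard dispersion relations further give $M_\phi^2v^2\le-2(3-\gamma_m)\langle\theta^\mu_\mu\rangle$, whether or not the state is light. Consequences for the one-family model and for the lattice are discussed.
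\end{abstract}

\section{Introduction}

The technidilaton is as old as walking technicolor itself \cite{YBM}. In the scale-invariant ladder Schwinger--Dyson (SD) equation, the technifermion mass $m_F$ follows the Miransky scaling \cite{Miransky}. The continuum limit is reached at the critical coupling $\alpha_{\rm cr}$, where $\gamma_m=1$ and a trace anomaly of order $m_F^4$ is left over. Refs.~\cite{OldWine,Ladder} evaluated this anomaly for $SU(N_C)$ with $N_F$ flavors in the anti-Veneziano limit ($N_C\to\infty$ at fixed $N_C\alpha$ and fixed large $N_F/N_C$). They inserted it into the relation of the Partially Conserved Dilatation Current (PCDC):
\begin{equation}
M_\phi^2F_\phi^2=-4\langle\theta^\mu_\mu\rangle\simeq N_CN_F\frac{16\xi^2}{\pi^4}m_F^4
\simeq(2.5)^2\left[\frac{8}{N_F}\frac{4}{N_C}\right]v^4\,,\qquad \xi\simeq1.1\,.
\label{old}
\end{equation}
With $F_\phi^2\propto N_FN_Cm_F^2$ this gives $M_\phi^2/v^2\sim1/(N_FN_C)$. With $M_\phi=125$ GeV it gives $F_\phi\simeq5v$ in the one-family model ($N_C=4$, $N_F=8$).

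The first equality in Eq.~(\ref{old}) assumes pole dominance, and even then {\it only a product is determined}. The number $5v$ is read off from the Higgs mass. Whether the dynamics can produce it is a separate question.

What is known about this question comes from models and fits. Numerical ladder calculations put the scalar near $500$ GeV \cite{HKY,Hashimoto}, and Eq.~(\ref{old}) allows $M_\phi/m_F\to0$ only if $F_\phi/m_F$ diverges \cite{HY}. The linear sigma model and a holographic model \cite{Holo} suggest
\begin{equation}
F_\phi=(3-\gamma_m)\,v\,,
\label{model}
\end{equation}
which is used in this sense in the recent lattice analysis of Ref.~\cite{LatKMI}. In dilaton effective theory $F_\phi/v$ is a free parameter \cite{dChPT,AIP}. Both $M_\phi$ and $F_\phi$ have been computed in a three-dimensional Yukawa model without gauge fields \cite{CLZ}. There are also holographic and scaling arguments that a fixed-point merger produces no parametrically light dilaton \cite{PPS,GS}. We know of no earlier bound on $F_\phi/v$ derived from the gauge theory.

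Below we derive such bounds. The PCDC becomes an exact sum rule, and it is joined by {\it a second sum rule, for the decay constants alone}. The tool is the inequality of Weingarten \cite{Weingarten} between scalar and pseudoscalar correlators. Our observation is that, when it is applied to the {\it mass-deformed conformal theory}, it constrains the {\it inverse} propagators of the broken phase. As a result, {\it Eq.~(\ref{model}) is an upper bound under either of the assumptions behind Eq.~(\ref{old})}, namely pole dominance or the neglect of annihilation diagrams. In the latter case {\it the bound is saturated when the technidilaton is light}. The precise statements are Eqs.~(\ref{A1})--(\ref{C}).

\section{Trace Anomaly in the Gauged NJL Model: PCDC as an Exact Sum Rule}

Consider the $SU(N_C)$ theory with an even number $N_F$ of massless flavors at its infrared fixed point \cite{CBZ}, with mass anomalous dimension $0<\gamma_*\le1$. Let $2N_D\le N_F$ of the flavors form weak doublets $\psi$, the others being spectators. We add the $SU(2)_L\times SU(2)_R$ invariant Nambu--Jona-Lasinio (NJL) interaction. In Euclidean space, with auxiliary fields $\Phi=(\sigma,\pi^a)$,
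\begin{equation}
{\cal L}={\cal L}_{\rm gauge}+\bar\psi\left(\sigma+i\gamma_5\tau^a\pi^a\right)\psi+\frac{1}{2G}\Phi^2\,.
\label{L}
\end{equation}
The cutoff is removed by tuning $G$ to its critical value from the broken side. The field $\sigma$ enters as a mass, so its dimension is $1+\gamma_*$. It is also the order parameter, $\sigma=-G\bar\psi\psi$, whose dimension at the critical point is called $3-\gamma_m$. Thus
\begin{equation}
\Delta\equiv1+\gamma_*=3-\gamma_m\,,\qquad 1<\Delta\le2\,.
\end{equation}
We take $N_C\to\infty$ at fixed $N_C\alpha$ and $N_F/N_C$. Integrating out fermions and gluons leaves an action of order $N_DN_C$ for only four fields. {\it Its saddle point is therefore exact, while the gauge dynamics is kept in full.}

Throughout we make the usual field-theoretic assumptions. The fixed point exists and is Weyl invariant in the presence of sources, up to local anomalies. Its gauge-invariant correlators have K\"all\'en--Lehmann representations, and are limits of those of a chirally symmetric regularization with a positive gauge-field measure. The broken vacuum $\sigma=\sigma_0>0$ is a nondegenerate radial minimum with finite $v$.

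Two cases are of interest. For $2N_D=N_F$ we have the anti-Veneziano limit of Eq.~(\ref{L}). For $N_D/N_C\to0$, which we call the {\it valence limit}, a single $\psi$ loop survives, dressed by all planar gluons and by the massless loops that freeze the coupling. Keeping only this term at $2N_D=N_F$ is the {\it valence approximation}, and the ladder diagrams of Refs.~\cite{OldWine,Ladder} are a subset of it. Our inequalities are homogeneous in $N_D$, so those proved in the valence limit hold in the valence approximation.

The walking theory without an explicit four-fermion coupling is identified, in the valence approximation, with the endpoint $\Delta=2$: as $\alpha\searrow\alpha_{\rm cr}$, the induced four-fermion coupling runs through its critical value. This is known in the ladder \cite{LLB}. Beyond the ladder it is the fixed-point merger explanation of the Miransky scaling \cite{KLSS}. We assume it only when we apply the results to that theory.

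Let us first find the trace anomaly. For $\Delta>1$ the terms $(\partial\Phi)^2$, $R\Phi^2$ and $(\Phi^2)^2$ have dimension above four, where $R$ is the curvature. Hence $\Phi^2$ is the only $\Phi$-dependent counterterm.\footnote{This is the renormalizability of the gauged NJL model \cite{KSY}. The treatment of $\Phi$ is the standard one for double-trace flows \cite{GK}.} It is also the only term that can violate Weyl invariance, through its dimensionful coefficient for $\Delta<2$ and through its logarithmic renormalization for $\Delta=2$. Under $g_{\mu\nu}\to e^{2\omega}g_{\mu\nu}$, $\Phi\to e^{-\Delta\omega}\Phi$, the effective action around flat space thus changes by $-b\int\omega\,\Phi^2$ with some constant $b$. For the operator $\theta\equiv\theta^\mu_\mu$ and the effective potential $V$ this means
\begin{equation}
\theta=-b\,\Phi^2\,,\qquad 4V-\Delta\,\sigma V'=-b\,\sigma^2\,.
\label{Weyl}
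\end{equation}
At the minimum, the second equation and its derivative give $\langle\theta\rangle=4V=-b\sigma_0^2$ and $V''=2b/\Delta$. We define
\begin{equation}
T\equiv\Delta^2\sigma_0^2\,V''(\sigma_0)=-2\Delta\langle\theta\rangle>0\,.
\label{T}
\end{equation}

Now put $\sigma=\sigma_0(1+\Delta\,\varphi)$ and $\pi^a=\sigma_0\Delta\,\eta^a$. The inverse propagators of $\varphi$ and $\eta^a$ are
\begin{equation}
\Gamma_S(Q^2)=\frac{\Delta^2\sigma_0^2}{G}-\hat S(Q)\,,\qquad
\Gamma_P(Q^2)=\frac{\Delta^2\sigma_0^2}{G}-\hat P(Q)\,,
\label{Gamma}
\end{equation}
where a hat denotes the Fourier transform and
\begin{equation}
S(x)=\Delta^2\sigma_0^2\langle\bar\psi\psi(x)\,\bar\psi\psi(0)\rangle_c\,,\qquad
P(x)=\Delta^2\sigma_0^2\langle\bar\psi i\gamma_5\tau^3\psi(x)\,\bar\psi i\gamma_5\tau^3\psi(0)\rangle\,.
\label{SP}
\end{equation}
These correlators are evaluated in the {\it mass-deformed theory}, that is, the gauge theory with a hard mass $\sigma_0$ and no four-fermion coupling.

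The Goldstone theorem gives $\Gamma_P(0)=0$, and Eq.~(\ref{T}) gives $\Gamma_S(0)=T$. The weak scale is defined by the kinetic term $\frac12v^2(\partial\vartheta^a)^2$ of the chiral angle $\vartheta^a=\Delta\,\eta^a$, so that $\Gamma_P'(0)=\Delta^2v^2$. The spectral densities $\rho_{S,P}(s)\ge0$ grow like $s^{2-\Delta}$ and need one subtraction. With $d\mu_{S,P}=\rho_{S,P}\,ds/s^2$ we have
\begin{equation}
\Gamma_S=T+\int\frac{Q^2\,d\mu_S(s)}{1+Q^2/s}\,,\qquad
\Gamma_P=\int\frac{Q^2\,d\mu_P(s)}{1+Q^2/s}\,,\qquad \int d\mu_P=\Delta^2v^2\,.
\label{KL}
\end{equation}

By Eqs.~(\ref{Weyl}) and (\ref{T}), $\theta-\langle\theta\rangle=-T\varphi$, up to quadratic terms whose contribution is of relative order $1/(N_DN_C)$. Hence {\it the correlator of the trace anomaly in the broken phase is fixed by the mass-deformed theory}:
\begin{equation}
\Pi_\theta(Q^2)=\frac{T^2}{\Gamma_S(Q^2)}
=\frac{T^2}{\int d^4x\,[P(x)-S(x)\cos Q\!\cdot\!x]}
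=\sum_n\frac{F_n^2M_n^4}{M_n^2+Q^2}\,.
\label{master}
\end{equation}
Here $\langle0|\theta|n\rangle=-F_nM_n^2$, and the sum includes any continuum. The last form needs no subtraction. Indeed, by Eq.~(\ref{KL}), $\Gamma_S$ is positive for $Q^2\ge0$ and ${\rm Im}\,\Gamma_S$ has the sign of ${\rm Im}\,Q^2$, so $1/\Gamma_S$ is a Stieltjes function. It vanishes at infinity because $\int s\,d\mu_S$ diverges for $\Delta\le2$. The value and the slope of Eq.~(\ref{master}) at $Q^2=0$ now give {\it two sum rules with positive terms}:
\begin{equation}
\sum_nF_n^2M_n^2=T=-2(3-\gamma_m)\langle\theta\rangle\,,\qquad
{\cal F}^2\equiv\sum_nF_n^2=\Gamma_S'(0)=\int d\mu_S\,.
\label{SR}
\end{equation}
The first is the exact form of the PCDC, a low-energy theorem of the type of Ref.~\cite{NSVZ}. Its coefficient is $4$ in the walking case and tends to $2$ in the NJL limit, the two values used in Ref.~\cite{OldWine}.

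As a check, we evaluate $T$ at $\Delta=2$ in the ladder, with cutoff $\Lambda$ and $N\equiv2N_DN_C$. At $\alpha=\alpha_{\rm cr}$ the mass function behaves as $\Sigma\to(C/p)\ln(p/\mu)$, with $\mu\propto\sqrt C$ by scale invariance. The linearized solution of Ref.~\cite{Ladder} has $C=4\xi m_F^2/\pi$. With $y=p^2$ and $L=\ln(\Lambda/\mu)$, the SD equation gives
\begin{equation}
\sigma_0=\frac{d(y\Sigma)}{dy}\bigg|_{\Lambda^2}=\frac{C(L+1)}{2\Lambda}\,,\qquad
\langle\bar\psi\psi\rangle=\frac{N}{\pi^2}\,y^2\frac{d\Sigma}{dy}\bigg|_{\Lambda^2}
=\frac{N}{\pi^2}\left(C\Lambda-\Lambda^2\sigma_0\right).
\end{equation}
Since $V'=\langle\bar\psi\psi\rangle+\sigma/G$ vanishes at $\sigma_0$, and $d\sigma_0/dC=(L+\frac12)/(2\Lambda)$,
\begin{equation}
T=4\sigma_0^2\left(\frac{\partial}{\partial\sigma_0}-\frac1{\sigma_0}\right)\langle\bar\psi\psi\rangle
=\frac{NC^2}{\pi^2}\,\frac{L+1}{L+\frac12}\ \longrightarrow\ N\frac{16\xi^2}{\pi^4}m_F^4\,.
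\end{equation}
So $T$ reduces to the right-hand side of Eq.~(\ref{old}), which was obtained there from $\alpha>\alpha_{\rm cr}$.

\section{Scalar versus Pseudoscalar: Positivity behind the Inverse Propagators}

Here we show that {\it $\Gamma_S$ exceeds $\Gamma_P$ by at most a constant}. In a fixed gauge field, $\slashed D$ is anti-Hermitian and anticommutes with $\gamma_5$.\footnote{On the lattice the same holds for the operator in the subtracted propagator of overlap fermions. We derive the inequalities at finite cutoff, and they pass to the limit.} We split the propagator as
\begin{equation}
\frac1{\slashed D+\sigma_0}=A+B\,,\qquad
A=\frac{\sigma_0}{\sigma_0^2-\slashed D^2}\,,\qquad
B=\frac{-\slashed D}{\sigma_0^2-\slashed D^2}\,.
\end{equation}
The operator $A$ is positive and commutes with $\gamma_5$, while $B$ is anti-Hermitian and anticommutes with it. Cross terms therefore drop out of the traces. Write $|A|^2={\rm tr}[A(x,0)A(x,0)^\dagger]$, and likewise for $B$. With ${\cal N}=2N_D\Delta^2\sigma_0^2$, the Wick contractions of Eq.~(\ref{SP}) are
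\begin{align}
P(x)&={\cal N}\left\langle|B|^2+|A|^2\right\rangle,\qquad
S(x)={\cal N}\left\langle|B|^2-|A|^2\right\rangle+d(x)\,,\nonumber\\
d(x)&=2N_D\,{\cal N}\left\langle{\rm tr}A(x,x)\ {\rm tr}A(0,0)\right\rangle_c\,.
\label{Wick}
\end{align}
The average is over gauge fields, including the fermion determinant. The function $d$ is the {\it annihilation diagram}. It has no counterpart in $P$, because ${\rm tr}\,\tau^3=0$. Equation~(\ref{Gamma}) then gives
\begin{equation}
\Gamma_S(Q^2)-\Gamma_P(Q^2)=\hat w(Q)-\hat d(Q)\,,\qquad w(x)\equiv2{\cal N}\left\langle|A|^2\right\rangle.
\label{diff}
\end{equation}

Three inequalities follow from the positivity of the measure. Firstly, $w(x)\ge0$, which is Weingarten's inequality \cite{Weingarten} and implies $\hat w(Q)\le\hat w(0)$. Secondly, $\hat w(Q)\ge0$, since it is proportional to the average of ${\rm Tr}[A\,(e^{iQ\cdot x}Ae^{-iQ\cdot x})]$, the trace of a product of two positive operators. Thirdly, $\hat d(Q)\ge0$, since it is the variance of a Fourier mode of the real field ${\rm tr}A(x,x)$.

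We measure the annihilation by
\begin{equation}
\zeta\equiv\hat d(0)/T\ \ge0\,.
\end{equation}
Equation~(\ref{diff}) at $Q=0$ gives $\hat w(0)=(1+\zeta)T$, and Eq.~(\ref{KL}) gives $\Gamma_P\le\Delta^2v^2Q^2$. Hence, for any $N_D$ and all $Q^2>0$,
\begin{equation}
\Gamma_S(Q^2)-T\ \le\ \Gamma_P(Q^2)+\zeta T\ \le\ \Delta^2v^2Q^2+\zeta T\,.
\label{I}
\end{equation}

The term $d$ has two $\psi$ loops and is of order $N_D^2$, whereas $w$ is of order $N_DN_C$. In the valence limit $d$ therefore drops out, $\zeta=0$, and we have in addition
\begin{equation}
\Gamma_P(Q^2)\le\Gamma_S(Q^2)\,,\qquad |S(x)|\le P(x)\,.
\label{II}
\end{equation}
Let $m_*$ be the threshold of $\mu_P$, the mass of the lightest pseudoscalar in the mass-deformed theory. It is the scale of the ordinary technihadrons, and equals $2m_F$ if binding is neglected. By Eq.~(\ref{II}), $S(x)$ decays at least as fast as $P(x)$, so $\mu_S$ is also supported on $s\ge m_*^2$.

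We shall use twice an elementary fact about nonnegative numbers $a_1,a_2,a_3,h$:
\begin{equation}
\frac{a_1Q^2}{1+hQ^2}\le a_2Q^2+a_3\quad\mbox{for all }Q^2>0
\qquad\Longrightarrow\qquad
\sqrt{a_1}\le\sqrt{a_2}+\sqrt{a_3h}\,.
\label{lemma}
\end{equation}
Indeed $a_1\le(a_2+a_3/Q^2)(1+hQ^2)$, and the infimum of the right-hand side is $(\sqrt{a_2}+\sqrt{a_3h})^2$.

\section{Technidilaton beyond the Ladder: Mass and Decay Constant Separated}

We can now state the main results. Let
\begin{equation}
M_0^2\equiv\frac{T}{\Delta^2v^2}=\frac{-2\langle\theta\rangle}{(3-\gamma_m)v^2}\,,\qquad
\delta\equiv\frac{T}{M_\phi^2F_\phi^2}-1\ge0\,,\qquad \epsilon\equiv\frac{M_0}{m_*}\,,
\end{equation}
so that $\delta=0$ is pole dominance of the PCDC.

\medskip\noindent
(A) {\it For any $N_D$, including the anti-Veneziano limit, suppose that states of mass at most $M$ carry a fraction $z$ of the first sum rule in Eq.~(\ref{SR}). Then}
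\begin{equation}
M\ \ge\ M_0\left[\sqrt z-\sqrt{\zeta(1-z)}\right].
\label{A1}
\end{equation}
{\it In particular, a technidilaton pole obeys}
\begin{equation}
F_\phi\left(1-\sqrt{\zeta\delta}\right)\ \le\ (3-\gamma_m)\,v\,.
\label{A2}
\end{equation}

\noindent
(B) {\it In the valence limit, with $M_\phi$ the bottom of the spectrum of $\theta$,}
\begin{equation}
\sum_nF_n^2=(3-\gamma_m)^2v^2-\frac18\int d^4x\,x^2\,w(x)\ \le\ (3-\gamma_m)^2v^2\,,\qquad
M_\phi\ge\frac{M_0}{\sqrt{1+\epsilon^2}}\,.
\label{B1}
\end{equation}
{\it If $\epsilon<1/2$, the technidilaton is an isolated pole, and}
\begin{equation}
M_\phi\le\frac{M_0}{1-\epsilon}\,,\qquad
\sqrt{1-2\epsilon}\ \le\ \frac{F_\phi}{(3-\gamma_m)v}\ \le\ 1\,,\qquad
\delta\le\frac{\epsilon^2}{1-2\epsilon}\,.
\label{B2}
\end{equation}

\noindent
(C) {\it In the valence limit, assume also that the forward $\pi\pi$ amplitudes and the form factor $\langle\pi\pi|\theta|0\rangle$ grow more slowly than $s$. Then, for any $\epsilon$,}
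\begin{equation}
\sum_nF_n^2\ge v^2\,,\qquad M_\phi^2\,v^2\le-2(3-\gamma_m)\langle\theta\rangle\,.
\label{C}
\end{equation}

Firstly, we derive (A). From Eqs.~(\ref{master}) and (\ref{SR}),
\begin{equation}
\Pi_\theta(Q^2)=T-\sum_n\frac{F_n^2M_n^2\,Q^2}{M_n^2+Q^2}\ \le\ T\left(1-\frac{zQ^2}{M^2+Q^2}\right).
\end{equation}
Since $\Gamma_S=T^2/\Pi_\theta$, this is a lower bound on $\Gamma_S$. Together with Eq.~(\ref{I}) it gives
\begin{equation}
\frac{(zT/M^2)\,Q^2}{1+(1-z)Q^2/M^2}\ \le\ \Gamma_S(Q^2)-T\ \le\ \Delta^2v^2Q^2+\zeta T\,.
\end{equation}
Equation~(\ref{lemma}) now yields
\begin{equation}
\frac{\sqrt{zT}}{M}\le\Delta v+\frac{\sqrt{\zeta T(1-z)}}{M}\,,
\end{equation}
which is Eq.~(\ref{A1}). It applies to broad resonances as well as to poles. For a single pole we take $M=M_\phi$ and $zT=M_\phi^2F_\phi^2$, so that $(1-z)/z=\delta$, and obtain Eq.~(\ref{A2}).

Secondly, we derive (B). The first part of Eq.~(\ref{B1}) is the slope of Eq.~(\ref{diff}) at $Q^2=0$, where we use the angular average $(Q\cdot x)^2\to Q^2x^2/4$. For a bound in the opposite direction, Eqs.~(\ref{KL}) and (\ref{II}) give
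\begin{equation}
\frac{\Delta^2v^2Q^2}{1+Q^2/m_*^2}\le\Gamma_P(Q^2)\le\Gamma_S(Q^2)\le{\cal F}^2Q^2+T\,.
\end{equation}
By Eq.~(\ref{lemma}), $\Delta v\le{\cal F}+\sqrt T/m_*$. Since $\sqrt T=\Delta vM_0$, we have
\begin{equation}
(1-\epsilon)\,\Delta v\ \le\ {\cal F}\ \le\ \Delta v\,.
\label{Fwindow}
\end{equation}
Next we continue to timelike momenta $Q^2=-k^2$ with $0<k<m_*$:
\begin{equation}
\Gamma_S(-k^2)=T-k^2\int u\,d\mu_S\,,\qquad
1\le u\equiv\frac1{1-k^2/s}\le\frac1{1-k^2/m_*^2}\,.
\label{timelike}
\end{equation}
This function is analytic and strictly decreasing, so below $m_*$ the only possible singularity of $\Pi_\theta$ is one simple pole. Equations~(\ref{Fwindow}) and (\ref{timelike}) give
\begin{equation}
1-\frac{k^2/M_0^2}{1-k^2/m_*^2}\ \le\ \frac{\Gamma_S(-k^2)}{T}\ \le\ 1-(1-\epsilon)^2\frac{k^2}{M_0^2}\,,
\end{equation}
where the right inequality is for $\epsilon<1$. The left side is positive for $k^{-2}>M_0^{-2}+m_*^{-2}$, which proves the mass bound in Eq.~(\ref{B1}). The right side vanishes at $k=M_0/(1-\epsilon)$, and this lies below $m_*$ if $\epsilon<1/2$. The pole then exists and obeys the first bound in Eq.~(\ref{B2}).

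At the pole $\int u\,d\mu_S=T/M_\phi^2$, and the residue is $F_\phi^2M_\phi^4=T^2/\int u^2d\mu_S$. Replacing one factor of $u$ by its maximum, we find
\begin{equation}
M_\phi^2F_\phi^2\ \ge\ T\left(1-\frac{M_\phi^2}{m_*^2}\right).
\end{equation}
Inserting $M_\phi\le M_0/(1-\epsilon)$ gives $F_\phi^2\ge\Delta^2v^2(1-2\epsilon)$ and $1+\delta\le(1-\epsilon)^2/(1-2\epsilon)$. With $F_\phi\le{\cal F}$, this completes Eq.~(\ref{B2}).

Thirdly, we derive (C). Let $\varphi$ now denote the radial fluctuation, and let $\Pi^a=v\vartheta^a$ be the canonical Nambu--Goldstone field. Scale covariance fixes its kinetic term to be $\frac12(|\Phi|/\sigma_0)^{2/\Delta}(\partial\Pi)^2\simeq\frac12(1+2\varphi)(\partial\Pi)^2$. At low momenta the equation of motion of $\varphi$ then reads $-T\varphi=(\partial\Pi)^2$. Since $\theta-\langle\theta\rangle=-T\varphi$, the form factor $\theta_\pi(s)=\langle\pi^3\pi^3|\theta|0\rangle$ obeys $\theta_\pi=s+{\cal O}(s^2)$, as in the familiar low-energy theorem \cite{VZ}.

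Write $\kappa_nM_n^2/v$ for the amplitude between the isoscalar state $n$ and $\pi^3\pi^3$, or equally $\pi^+\pi^-$. With a suitable phase convention, the dispersion relation for $\theta_\pi/s$ gives
\begin{equation}
1=\frac1\pi\int\frac{ds}{s^2}\,{\rm Im}\,\theta_\pi(s)=\frac1v\sum_nF_n\kappa_n\,.
\label{FF}
\end{equation}
The forward amplitudes for $\pi^+\pi^-$ and $\pi^+\pi^+$ satisfy ${\cal M}_{+-}-{\cal M}_{++}\simeq2s/v^2$ at small $s$. Their dispersion relation is the Adler sum rule \cite{Adler},
\begin{equation}
\frac1{v^2}=\frac1\pi\int\frac{ds}{s^2}\left[{\rm Im}\,{\cal M}_{+-}(s)-{\rm Im}\,{\cal M}_{++}(s)\right].
\end{equation}
A planar diagram with one $\psi$ loop has no cut in the isospin-2 channel \cite{LargeN}, so ${\rm Im}\,{\cal M}_{++}=0$. Every contribution to ${\rm Im}\,{\cal M}_{+-}$ is positive, and the state $n$ contributes $|\kappa_n|^2/v^2$ to the right-hand side. Hence $\sum_n|\kappa_n|^2\le1$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{FF}) gives ${\cal F}\ge v$.\footnote{Combining a two-point function, a form factor and an amplitude in this way is the idea of the form factor bootstrap \cite{KKP}. It was applied to the vector current at large $N_C$ in Ref.~\cite{AKR}.} Finally, Eq.~(\ref{SR}) gives $M_\phi^2\le T/{\cal F}^2\le T/v^2$, which proves Eq.~(\ref{C}).

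Three consequences deserve emphasis. The mass bound in Eq.~(\ref{B1}) gives $\epsilon^2\le M_\phi^2/(m_*^2-M_\phi^2)$ whenever $M_\phi<m_*$. Hence, in the valence limit, {\it a light technidilaton has no freedom left}:
\begin{equation}
\frac{M_\phi}{m_*}\to0\qquad\Longrightarrow\qquad
\frac{F_\phi}{v}\to3-\gamma_m\,,\qquad \frac{M_\phi}{M_0}\to1\,,\qquad\delta\to0\,.
\label{light}
\end{equation}
This derives both the model relation Eq.~(\ref{model}) and pole dominance, with the errors bounded by Eq.~(\ref{B2}). A decoupled technidilaton, $F_\phi/v\to\infty$, is impossible.

Next, the scaling $M_\phi^2/v^2\lesssim1/(N_FN_C)$ of Ref.~\cite{OldWine} follows in the valence approximation from Eq.~(\ref{C}), since $T$ and $v^2$ are both proportional to $N_FN_C$. No assumption on $F_\phi$ or on pole dominance is needed. However, $m_*^2/v^2$ scales in the same way, so this scaling does not make $\epsilon$ small.

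Lastly, for $\gamma_m\to2$ the window $v\le{\cal F}\le(3-\gamma_m)v$ closes. This agrees with the pure NJL model, where at leading logarithm $\Gamma_P=v^2Q^2$ and $\Gamma_S=v^2(Q^2+4m_F^2)$, so that $F_\phi=v$ and $M_\phi=M_0=2m_F$. {\it The Standard Model Higgs viewed as a dilaton} \cite{OldWine} {\it sits at the point where the two bounds meet.}

\section{One-Family Model and the 125 GeV Higgs}

We now set $\gamma_m=1$. The first conclusion does not depend on the value of the trace anomaly. By Eq.~(\ref{A2}),
\begin{equation}
\zeta\delta=0\ \Longrightarrow\ F_\phi\le2v=492\ {\rm GeV}\,,\qquad\qquad
F_\phi=5v\ \Longrightarrow\ \zeta\delta\ge\frac9{25}\,.
\end{equation}
Equation~(\ref{old}) was obtained with $\delta=0$ and without annihilation diagrams. Thus {\it $F_\phi\simeq5v$ requires both assumptions to fail at once}. Even if pole dominance fails by $30\%$, one needs $\zeta\ge1.2$, an annihilation term larger than $T$ itself.

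Masses in GeV require a value of $T$, for which we borrow the estimate in Eq.~(\ref{old}). The numbers below therefore carry the uncertainty of the ladder and Pagels--Stokar approximations. They also ignore Standard Model loops. With $v^2\simeq N_CN_F\xi^2m_F^2/(4\pi^2)$ \cite{Ladder},
\begin{equation}
M_0\simeq\frac4\pi\,m_F\simeq308\ {\rm GeV}\left[\frac8{N_F}\frac4{N_C}\right]^{1/2}.
\end{equation}
Define the mean mass by $\bar M^2=\sum F_n^2M_n^2/\sum F_n^2\ge M_\phi^2$. It equals $M_\phi$ under pole dominance. In the valence approximation (B) and (C) give $M_0\le\bar M\le2M_0$, so that
\begin{equation}
308\ {\rm GeV}\ \lesssim\ \bar M\ \lesssim\ 615\ {\rm GeV}\qquad(N_C=4,\ N_F=8)\,.
\end{equation}
The numerical ladder value of about $500$ GeV \cite{HKY,Hashimoto} lies in this window.\footnote{The bounds are proved for the gauge-invariant sum of planar diagrams. The Landau-gauge ladder alone does not come from a positive measure, so the agreement is a check on the ladder.}

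In the same approximation a state at $125$ GeV can carry at most $(125/308)^2\simeq16\%$ of the PCDC sum rule, by Eq.~(\ref{A1}). By Eq.~(\ref{B1}) it can exist at all only if $m_*\lesssim137$ GeV, to be compared with $2m_F\simeq500$ GeV. A pole-dominating technidilaton at $125$ GeV would need $N_CN_F\gtrsim190$, against $32$ in the one-family model.

\section{Sum Rules on the Lattice}

All the ingredients above are correlators of a mass-deformed conformal gauge theory, which can be simulated without any four-fermion coupling or chiral extrapolation:
\begin{equation}
T=\int d^4x\,(P-S)\,,\qquad \Delta^2v^2=\frac18\int d^4x\,x^2P\,,\qquad {\cal F}^2=\frac18\int d^4x\,x^2S\,.
\end{equation}
The quantity $\zeta T$ is $\Delta^2\sigma_0^2$ times the disconnected chiral susceptibility. If the technidilaton lies below the threshold of $S$, Eq.~(\ref{master}) {\it determines its mass and decay constant separately}, with annihilation included:
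\begin{equation}
\int d^4x\left[P(x)-S(x)\cosh M_\phi x_4\right]=0\,,\qquad
F_\phi^2=\frac{2T^2}{M_\phi^3\int d^4x\,x_4\sinh(M_\phi x_4)\,S(x)}\,.
\label{lattice}
\end{equation}

Existing determinations are for $SU(3)$ with $N_F=8$, where $v=2F_\pi$ in the normalization with $F_\pi\simeq93$ MeV for QCD. The LatKMI Collaboration finds $F_\phi/F_\pi\approx4$ and quotes $3.4$ from analyses of the LSD data \cite{LatKMI}. The fit of Ref.~\cite{AIP} has the central value $F_\pi^2/F_\phi^2=0.105$. These correspond to $F_\phi/v\approx2.0$, $1.7$ and $1.5$, all within the window from $1$ to $2$. That theory is not covered by our derivation, since $N_C=3$ and annihilation is not suppressed, so the comparison is only indicative.

\section{Summary}

We have expressed the correlator of the trace anomaly in the large $N_C$ gauged NJL model through the mass-deformed conformal gauge theory, Eq.~(\ref{master}). The PCDC is the value of this correlator at zero momentum. Its slope gives a second sum rule, which positivity ties to the weak scale.

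In the anti-Veneziano limit of the model this yields $F_\phi(1-\sqrt{\zeta\delta})\le(3-\gamma_m)v$. In the valence limit at $\gamma_m=1$, to all orders in planar gluon exchange, the single relation Eq.~(\ref{old}) is replaced by
\begin{equation}
\sum_nF_n^2M_n^2=-4\langle\theta^\mu_\mu\rangle\,,\qquad v^2\le\sum_nF_n^2\le4v^2\,,
\end{equation}
where only the lower bound uses the high-energy assumption in (C). A light technidilaton then has $F_\phi=2v$ and $M_\phi^2=-\langle\theta^\mu_\mu\rangle/v^2$.

Two questions remain open. We have not bounded $\epsilon$ from below, so we do not decide whether the technidilaton can be parametrically lighter than the other technihadrons. Also, the pure gauge theory with the full $SU(N_F)_L\times SU(N_F)_R$ symmetry is covered only in the valence approximation and under the fixed-point merger assumption. At finite $N_F/N_C$ it has of order $N_F^2$ auxiliary fields, whose fluctuations are not suppressed.

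\end{document}
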